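\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\Pc}{\mathbf{P}_{\!\mathrm{c}}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\myproof}{\noindent{\bf Proof.}\quad}
\newcommand{\myendproof}{\hspace*{\fill}{\bf\small Q.E.D.}\medskip}

\begin{document}

\title{A Short Proof of the Relaxation of Excited States in Nonlinear Schr\"odinger Equations}
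\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat the cubic Schr\"odinger equation in $\R^3$ with a potential that has two bound states in resonance with the continuum. Tsai and Yau showed that small solutions starting near a nonlinear excited state, with a ground state component that is not too small, converge to a nonlinear ground state at the exact rate $t^{-1/2}$. We give a short proof of their theorem. It uses one coordinate system, one norm for the radiation, and the conservation of mass and energy. The only dispersive input is the $L^1\to L^\infty$ estimate for the linear Hamiltonian.
\end{abstract}

\section{Introduction}

This paper concerns small solutions $\psi:[0,\infty)\times\R^3\to\C$ of
\begin{equation}\label{Sch}
i\partial_t\psi=H_0\psi+\la|\psi|^2\psi,\qquad H_0=-\Delta+V,\qquad \psi(0)=\psi_0,
\end{equation}
where $V$ is a smooth real potential and $\la\neq0$ is a fixed real number. Our aim is a short and complete proof of the theorem of Tsai and Yau \cite{TY2} on data near a nonlinear excited state.

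The flow preserves the mass and the energy,
\[
\MM[\psi]=\frac12\int|\psi|^2,\qquad
\HH[\psi]=\int\frac12|\nabla\psi|^2+\frac12V|\psi|^2+\frac\la4|\psi|^4 .
\]
As is well known (see \cite{Ca}), data that are small in $H^1$ therefore give global solutions, which satisfy
\begin{equation}\label{H1}
\psi\in C([0,\infty);H^1)\cap C^1([0,\infty);H^{-1}),\qquad
\sup_t\norm{\psi(t)}_{H^1}\le C\norm{\psi_0}_{H^1}.
\end{equation}

Write $(f_1,f_2)=\int\bar f_1f_2$. Let $w=(1+|\cdot|^2)^{1/2}$ and $L^2_r=\{f:w^rf\in L^2\}$. We fix $r_0>3$ and put
\[
Y=H^1\cap L^2_{r_0},\qquad L^2\loc=L^2_{-r_0}.
\]
The following hypotheses are contained in those of \cite{TY2}.

\medskip
\noindent{\bf Assumption A0}: $H_0$ has exactly two eigenvalues $e_0<e_1<0$, both simple. Their real normalized eigenfunctions are $\phi_0>0$ and $\phi_1$. The orthogonal projection onto $\{\phi_0,\phi_1\}^\perp$ is $\Pc$.

\medskip
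\noindent{\bf Assumption A1}: The frequency $\Omega:=2e_1-e_0$ is positive, and
\begin{equation}\label{gamma0}
\gamma_0:=\lim_{\sigma\to0+}\Im\Big(\phi_0\phi_1^2,\ \frac1{H_0-\Omega-i\sigma}\,\Pc\,\phi_0\phi_1^2\Big)>0 .
\end{equation}

\noindent{\bf Assumption A2}: For some $\beta>5$, the derivatives of $V$ of order at most two are $O(w^{-\beta})$. Zero is neither an eigenvalue nor a resonance of $H_0$.
\medskip

A family of nonlinear bound states bifurcates from each eigenvalue. For $j=0,1$ and small $\alpha\in\C$, the problem
\begin{equation}\label{Qeq}
H_0Q+\la|Q|^2Q=EQ,\qquad (\phi_j,Q)=\alpha,
\end{equation}
has a locally unique solution $Q_j(\alpha)=\alpha\phi_j+O(|\alpha|^3)$ with $E=e_j+O(|\alpha|^2)$. The $Q_1(\alpha)$ are the {\it nonlinear excited states}. The $Q_0(\alpha)$ are the {\it nonlinear ground states}; for $\alpha>0$ they are also labelled by their frequency, as $Q_E$.

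The damping of bound states by resonance with the continuum goes back to Sigal \cite{Si}, Buslaev and Perelman \cite{BP}, and Soffer and Weinstein \cite{SW1}. For \eqref{Sch}, Tsai and Yau treated data near ground states in \cite{TY1} and data near excited states in \cite{TY2}. They constructed solutions converging to excited states in \cite{TY3}, so some condition on the data is needed. Small localized solutions were classified in \cite{TY4} and \cite{SW2}, and more eigenvalues were allowed in \cite{NPT}. The decay rates in these works are obtained through normal forms. Cuccagna and Maeda \cite{CM1,CM2,CM3} proved that every solution small in $H^1$ selects at most one bound state, and in \cite{CM2,CM3} they replaced normal forms by a {\it refined profile}. Their selection theorem gives no rate and does not say which state is selected.

To state the theorem, we write the data as in \cite{TY2}:
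\begin{equation}\label{datadec}
\psi_0=x_0\phi_0+Q_1(y_0)+\xi_0,\qquad \xi_0=\Pc\xi_0 .
\end{equation}
Thus $y_0=(\phi_1,\psi_0)$, and $|x_0|+|y_0|+\norm{\xi_0}_Y\le C\norm{\psi_0}_Y$.

\begin{theorem}\label{main}
Assume A0--A2 and fix $\kappa>0$. There are positive constants $n_0,\e_2,C$, depending only on $V,\la,r_0,\kappa$, with the following property. Let $\psi$ solve \eqref{Sch} with
\begin{equation}\label{data}
\norm{\psi_0}_Y=n\le n_0,\qquad |y_0|\ge\kappa n,\qquad x_0\neq0,\qquad
|x_0|\ge\e_2^{-1}n^2\norm{\xi_0}_Y ,
\end{equation}
and put
\[
n_1=\big(|x_0|^2+\tfrac12|y_0|^2\big)^{1/2},\qquad \ell=\log\big(2+n/|x_0|\big).
\]
Then there are a nonlinear ground state $Q_{E_\infty}$ and a real function $\Theta(t)$ such that
\begin{equation}\label{limit}
\norm{Q_{E_\infty}-n_1\phi_0}_Y\le Cn^{3/2},\qquad
\Theta(t)=-E_\infty t+O(\log t)\quad(t\to\infty),
\end{equation}
and, for all $t\ge0$,
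\begin{equation}\label{rate}
\frac{C^{-1}n}{(1+n^4t)^{1/2}}
\le\norm{\psi(t)-Q_{E_\infty}e^{i\Theta(t)}}_{L^2\loc}
\le\frac{Cn}{(1+n^4t/\ell)^{1/2}} .
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{TY2} (we refer to the arXiv version). There $\kappa=1/2$, and $|x_0|\ge2ne^{-1/n}$ is assumed in addition. By \eqref{rate} the distance lies between $C_1(1+t)^{-1/2}$ and $C_2(1+t)^{-1/2}$, with $C_1=n/C$ and $C_2=C\ell^{1/2}/n$. The size of the limit is given in \cite{TY2} as $n_1+O(\e n)$, with a parameter $\e\ge n^{1/2}$. It is written there with the $Y$ norm, which has to be normalized so that $\phi_0$ has norm one. With that normalization, or with the $L^2$ norm, the assertion follows from \eqref{limit}.

The proof in \cite{TY2} follows the solution through three time regimes. It computes a normal form to fifth order, changes coordinates near the ground state, and shows that the radiation present at that moment is outgoing. It then relies on the long analysis of the linearized flow in \cite{TY1}. None of these steps is needed here. We use three devices instead.

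\medskip
1. {\bf One coordinate system.} We write $\psi=\Phi(x,y)+\eta$ for all times, where $x,y\in\C$ are the two amplitudes and $\Phi$ solves \eqref{Sch} up to an error of size $|x||y|^2$. This $\Phi$ is the refined profile of \cite{M,CM2}, with one term added. For two eigenvalues its construction takes a single application of the implicit function theorem.

2. {\bf One norm.} We measure $\eta$ in $L^4+L^\infty$. In this norm the linear flow decays at an integrable rate, and by \eqref{H1} the whole nonlinearity acts on $\eta$ as a potential of size $n^2$. The estimate for $\eta$ is thus linear. Duhamel's formula always starts from $t=0$, so no notion of outgoing wave is required. The similar norm $L^2+L^\infty$ is used in \cite{RSS}, our time kernel appears in \cite{TY4}, and absorbing the nonlinearity by the $H^1$ bound is familiar from Strichartz arguments such as \cite{GNT}.

3. {\bf Conservation laws in place of normal forms.} From the energy we subtract the energy of the excited state, or of the ground state, with the same mass. Expanding these two conserved quantities to first order in $\eta$ gives two functions $a\approx|x|^2$ and $b\approx|y|^2$ whose derivatives have no oscillating terms at leading order. Such functionals come from orbital stability theory \cite{GSS}, and \cite{CM2} detects the damping by differentiating the energy of the profile. What matters here is that this particular pair has small {\it relative} errors, however small $x$ or $y$ may be.

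\medskip
\noindent{\bf The resonance mechanism}

The following picture, due to Tsai and Yau, serves only as a guide. The monomial
\[
Z=\bar xy^2
\]
oscillates like $e^{-i\Omega t}$, and $\Omega$ lies in the continuous spectrum. After an initial layer, the radiation near the origin is the stationary response $ZW$ to this source, where $W$ is a fixed function. The mass and energy that it carries off force
\[
\dot a\approx2\gamma\,ab^2,\qquad \dot b\approx-4\gamma\,ab^2,\qquad \gamma:=\la^2\gamma_0 .
\]
Hence $a$ grows, $a+b/2$ is almost constant, and $b$ decays like $1/t$. Section 2 derives the equations, Section 3 justifies this picture by one continuity argument, and Section 4 deduces the theorem.

\section{The set up}

Constants in $\les$, $\sim$ and $O(\cdot)$ depend only on $V,\la,r_0,\kappa$, and $n_0,\e_2\le1$ are small in terms of them. Derivatives and gradients are real-linear and refer to $\ip{f_1,f_2}=\Re(f_1,f_2)$. In particular $\nabla\HH(f)=H_0f+\la|f|^2f$, and \eqref{Sch} reads $\dot\psi=-i\nabla\HH(\psi)$.

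\subsection{Nonlinear bound states and the profile}

Let $\Sigma^s=\{f:w^{r_0}f\in H^s\}$. The spaces $\Sigma^4\subset\Sigma^2\subset Y$ are algebras. They contain $\phi_0$ and $\phi_1$, since eigenfunctions decay exponentially. For $e<0$, the map $-\Delta-e:\Sigma^4\to\Sigma^2$ is invertible, its inverse being convolution with an exponentially decaying kernel. Multiplication by $V$ is compact between these spaces. So $H_0-e:\Sigma^4\to\Sigma^2$ is Fredholm of index zero. It is invertible for $e\ne e_0,e_1$, while $H_0-e_j$ has kernel spanned by $\phi_j$ and range $\phi_j^\perp$.

We write
\[
z=(x,y)\in\C^2,\qquad Z=\bar xy^2,\qquad g=\la\,\Pc\,\phi_0\phi_1^2\in\Sigma^4 .
\]

\begin{lemma}\label{profile}
For small $z$ there are a smooth map $\Phi(z)\in\Sigma^4$, with $\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$, and smooth real functions $\omega_j=\omega_j(|x|^2,|y|^2)=e_j+O(|z|^2)$, $j=0,1$, with the following properties. Put $v(z)=-i(\omega_0x,\omega_1y)$. Then, with errors measured in $\Sigma^4$,
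\begin{align}
&D\Phi(z)\zeta=\zeta_0\phi_0+\zeta_1\phi_1+O(|z|^2|\zeta|)\qquad\text{for }\zeta=(\zeta_0,\zeta_1)\in\C^2,\label{DPhi}\\
&R(z):=\nabla\HH(\Phi(z))-iD\Phi(z)v(z)=Zg+O(|z|^2|Z|).\label{R}
\end{align}
Moreover $\Phi(x,0)=Q_0(x)$ and $\Phi(0,y)=Q_1(y)$, with frequencies $\omega_0(|x|^2,0)$ and $\omega_1(0,|y|^2)$.
\end{lemma}

\myproof
Put $p=|x|^2$ and $q=|y|^2$. For real $A_0,A_1,A_2\in\Sigma^4$, let $\Phi^\circ=xA_0+yA_1+x^2\bar yA_2$. Multiplying out, and replacing $x\bar x$ by $p$ and $y\bar y$ by $q$, we get
\begin{equation}\label{expand}
\la|\Phi^\circ|^2\Phi^\circ=xU_0+yU_1+x^2\bar yU_2+ZU_3+\bar x^2y^3U_4+x^3\bar y^2U_5+x^4\bar y^3U_6 ,
\end{equation}
where the $U_l$ are real polynomials in $p,q,A_0,A_1,A_2$, cubic in the $A$'s. At $p=q=0$ we have $U_0=U_1=0$, $U_2=\la A_0^2A_1$ and $U_3=\la A_0A_1^2$. Consider the system
\begin{equation}\label{system}
\begin{aligned}
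&(H_0-\omega_j)A_j+U_j=0,\qquad(\phi_j,A_j)=1\qquad(j=0,1),\\
&(H_0-2\omega_0+\omega_1)A_2+U_2=0 .
\end{aligned}
\end{equation}
At $p=q=0$ it is solved by $A_j=\phi_j$, $\omega_j=e_j$ and $A_2=-\la(H_0-2e_0+e_1)^{-1}\phi_0^2\phi_1$; note that $2e_0-e_1<e_0$. Its linearization at this solution is triangular. The diagonal blocks are the maps $(A,\omega)\mapsto((H_0-e_j)A-\omega\phi_j,(\phi_j,A))$ and the operator $H_0-2e_0+e_1$, and all are invertible. So \eqref{system} has a solution depending smoothly on $(p,q)$ near $0$.

Let $h$ be the element of the span of $\phi_0,\phi_1$ with $(\Omega-H_0)h=\la(1-\Pc)\phi_0\phi_1^2$, and define
\[
\Phi=\Phi^\circ+Zh .
\]
Then \eqref{DPhi} is clear. Since $p$ and $q$ are constant along $v$,
\[
iD\Phi\,v=\omega_0xA_0+\omega_1yA_1+(2\omega_0-\omega_1)x^2\bar yA_2+(2\omega_1-\omega_0)Zh .
\]
The last three terms of \eqref{expand} are $O(|z|^2|Z|)$, and so is $|\Phi|^2\Phi-|\Phi^\circ|^2\Phi^\circ$. Hence \eqref{system} gives
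\[
R=Z\big[\la\phi_0\phi_1^2+(H_0-\Omega)h\big]+O(|z|^2|Z|),
\]
which is \eqref{R}. On each of the axes $y=0$ and $x=0$ we have $R=0$, and this is \eqref{Qeq}.
\myendproof

\subsection{Linear estimates}

We quote one dispersive result \cite{GS}; see also \cite{JSS,Y}. If $V$ is real, $|V|\les w^{-\beta}$ with $\beta>3$, and zero is neither an eigenvalue nor a resonance, then
\begin{equation}\label{disp}
\norm{e^{-itH_0}\Pc f}_{L^\infty}\les|t|^{-3/2}\norm{f}_{L^1}.
\end{equation}
Define
\[
X=L^4+L^\infty,\qquad X'=L^1\cap L^{4/3},\qquad k(t)=\min\{t^{-3/4},t^{-3/2}\}.
\]
Then $X$ is the dual of $X'$, and $Y\subset X'$, $H^1\subset X\subset L^2\loc$. The kernel $k$ is integrable on $(0,\infty)$. Splitting the integral at $t/2$ shows that
\begin{equation}\label{conv}
\int_0^tk(s)(1+t-s)^{-3/2}\,ds\les(1+t)^{-3/2}.
\end{equation}

\begin{lemma}\label{linear}
For $t>0$,
\begin{gather}
\norm{e^{-itH_0}\Pc f}_X\les k(t)\norm f_{X'},\qquad
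\norm{e^{-itH_0}\Pc f}_X\les(1+t)^{-3/2}\norm f_Y,\label{decay}\\
\norm{f_1f_2f_3}_{X'}\les\norm{f_1}_{H^1}\norm{f_2}_{H^1}\norm{f_3}_X .\label{tri}
\end{gather}
The integral $W=-i\int_0^\infty e^{-is(H_0-\Omega)}g\,ds$ converges in $X$, and
\begin{equation}\label{FGR}
\Im\big((H_0-e_j)g,\,W\big)=-(\Omega-e_j)\gamma\qquad(j=0,1).
\end{equation}
\end{lemma}

\myproof
Interpolating \eqref{disp} with unitarity gives the $L^{4/3}\to L^4$ bound $Ct^{-3/4}$. This and \eqref{disp} give the first estimate in \eqref{decay}, and the second for $t\ge1$. For $t\le1$, use that $e^{-itH_0}$ is bounded on $H^1$.

For \eqref{tri}, note that $\norm{f_1f_2}_{L^1\cap L^2}\les\norm{f_1}_{H^1}\norm{f_2}_{H^1}$. By H\"older's inequality, multiplication by a function in $L^1\cap L^2$ maps both $L^4$ and $L^\infty$ into $X'$.

The integral $W$ converges by \eqref{decay}. Inserting a factor $e^{-\sigma s}$ shows that $W$ is the limit in $X$, as $\sigma\to0+$, of $W_\sigma=-(H_0-\Omega-i\sigma)^{-1}g$. Thus $\Im(g,W)=-\gamma$ by \eqref{gamma0}. Also
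\[
\big((H_0-\Omega)g,W_\sigma\big)=-\norm g_{L^2}^2+i\sigma(g,W_\sigma)
\]
has a real limit. These two facts give \eqref{FGR}.
\myendproof

\subsection{Equations}

Let $\Pi f=((\phi_0,f),(\phi_1,f))$. By \eqref{DPhi}, $\Pi\Phi$ is a diffeomorphism near $0\in\C^2$. In view of \eqref{H1}, the equation $\Pi\Phi(z)=\Pi\psi(t)$ defines a $C^1$ curve $z(t)=(x(t),y(t))$, and for all $t\ge0$
\begin{equation}\label{dec}
\psi=\Phi(z)+\eta,\qquad\eta=\Pc\eta,\qquad|z|+\norm\eta_{H^1}\les n .
\end{equation}
All errors will be measured by the continuous function
\[
\rho(t)=|Z(t)|+\norm{\eta(t)}_X .
\]

\begin{lemma}\label{equations}
Let $F=\nabla\HH(\Phi)-i\dot\Phi$, where $\Phi=\Phi(z(t))$. For all $t\ge0$,
\begin{gather}
|\dot z-v(z)|+|\dot Z+i\Omega Z|+\norm{F-Zg}_{\Sigma^4}\les n^2\rho,\label{zeq}\\
\eta(t)=e^{-itH_0}\eta(0)-i\int_0^te^{-isH_0}\big[Z(t-s)g+r(t-s)\big]ds,\label{Duh}
\end{gather}
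where $r=\Pc r$ and $\norm r_{X'}\les n^2\rho$.
\end{lemma}

\myproof
Put $\zeta=\dot z-v(z)$ and $N=\la|\psi|^2\psi-\la|\Phi|^2\Phi$. Then
\[
i\dot\eta=H_0\eta+F+N,\qquad F=R-iD\Phi\,\zeta .
\]
Since $|N|\les(|\Phi|^2+|\eta|^2)|\eta|$, \eqref{tri} gives $\norm N_{X'}\les n^2\norm\eta_X$. Applying $\Pi$, we find $\Pi(F+N)=0$, that is, $i\,\Pi D\Phi\,\zeta=\Pi R+\Pi N$. As $\Pi g=0$, \eqref{DPhi} and \eqref{R} give $|\zeta|\les n^2\rho$. The bound on $F-Zg$ follows. So does the bound on $\dot Z+i\Omega Z$, because $\dot Z=-i(2\omega_1-\omega_0)Z+O(n^2|\zeta|)$. Finally, \eqref{Duh} is Duhamel's formula with $r=F-Zg+N$.
\myendproof

\subsection{Two balance laws}

The mass $m=\MM[Q_j(\alpha)]$ is a smooth function of $|\alpha|^2$, with derivative $\frac12$ at $0$. So the frequency of $Q_j(\alpha)$ is a smooth function $E_j(m)=e_j+O(m)$. For $j=0,1$ define the conserved quantity
\[
J_j[f]=\HH[f]-\int_0^{\MM[f]}E_j(m)\,dm,\qquad
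\nabla J_j(f)=\nabla\HH(f)-E_j(\MM[f])f .
\]
The gradient vanishes on the family $Q_j$, which contains $0$. Hence $J_j$ vanishes on that family too. The Hessian $J_j''$ is symmetric, and for small $f$
\begin{equation}\label{Hess}
\norm{J_j''(f)u-(H_0-e_j)u}_{\Sigma^2}\les\norm f_{\Sigma^4}^2\norm u_{\Sigma^4}.
\end{equation}
Since $(f,\nabla\HH(f))$ is real, we also have
\begin{equation}\label{cons}
\ip{\nabla J_j(f),\,i\nabla\HH(f)}=0\qquad\text{for small }f\in H^2 .
\end{equation}
With $e_{01}=e_1-e_0$, we now set
\[
K_j(t)=J_j[\Phi]+\ip{\nabla J_j(\Phi),\eta},\qquad
a=-\frac{2K_1}{e_{01}},\qquad b=\frac{2K_0}{e_{01}} .
\]
These are $C^1$ functions of $t$, because $\nabla J_j(\Phi)$ is $C^1$ with values in $\Sigma^2$.

\begin{lemma}\label{balance}
For all $t\ge0$,
\begin{gather}
\big|a-|x|^2\big|\les n^2|x|^2+|x|\rho,\qquad
\big|b-|y|^2\big|\les n^2|y|^2+|y|\rho,\label{absize}\\
\big|\dot a-2\gamma|Z|^2\big|+\big|\dot b+4\gamma|Z|^2\big|\les|Z|\,\norm{\eta-ZW}_X+n^2\rho^2 .\label{abdot}
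\end{gather}
\end{lemma}

\myproof
By \eqref{DPhi}, $\Phi(x,y)-Q_1(y)=x\phi_0+O(n^2|x|)$ in $\Sigma^4$. Both $J_1$ and $\nabla J_1$ vanish at $Q_1(y)$. Taylor's formula at that point and \eqref{Hess} give
\[
J_1[\Phi]=-\tfrac12e_{01}|x|^2+O(n^2|x|^2),\qquad\norm{\nabla J_1(\Phi)}_{\Sigma^2}\les|x| .
\]
This proves the estimate for $a$. Expanding $J_0$ at $Q_0(x)$ in the same way proves the estimate for $b$.

For \eqref{abdot}, let $J=J_j$, and evaluate $\nabla J,J'',\nabla\HH,\HH''$ at $\Phi$. We have
\[
\dot K_j=\langle\nabla J,\dot\psi\rangle+\langle J''\dot\Phi,\eta\rangle,\qquad
\dot\psi=-i\big(\nabla\HH+\HH''\eta+N_2\big),
\]
where $|N_2|\les(|\Phi|+|\eta|)|\eta|^2$. The identity \eqref{cons} and its derivative in the direction $\eta$ read
\[
\ip{\nabla J,i\nabla\HH}=0,\qquad-\ip{\nabla J,i\HH''\eta}=\ip{J''(i\nabla\HH),\eta}.
\]
(The second one holds for $\eta\in H^2$ and extends to $H^1$ by density, since $\nabla J,\nabla\HH\in H^2$.) As $\dot\Phi+i\nabla\HH=iF$, we obtain the exact formula
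\begin{equation}\label{exact}
\dot K_j=\ip{J''(iF),\eta}-\ip{\nabla J,iN_2}.
\end{equation}
By \eqref{tri}, the last term is at most
\[
C\,\big\Vert\,|\nabla J|\,(|\Phi|+|\eta|)\,|\eta|\,\big\Vert_{X'}\norm\eta_X\les n^2\rho^2 .
\]
By \eqref{zeq} and \eqref{Hess}, $J''(iF)=iZ(H_0-e_j)g+O(n^2\rho)$ in $\Sigma^2\subset X'$. We write $\eta=ZW+(\eta-ZW)$ in \eqref{exact} and use \eqref{FGR}:
\[
\dot K_j=-(\Omega-e_j)\gamma|Z|^2+O\big(|Z|\norm{\eta-ZW}_X+n^2\rho^2\big).
\]
Since $\Omega-e_1=e_{01}$ and $\Omega-e_0=2e_{01}$, this is \eqref{abdot}.
\myendproof

\section{The initial layer and the later dynamics: The estimates}

From now on we assume \eqref{data}, and we put
\[
t_0=n^{-3},\qquad\delta=n^{-2}|x_0| .
\]
Note that $\norm{\xi_0}_Y\le\e_2\delta$. The next proposition describes the solution for all times.

\begin{proposition}\label{prop}
The amplitudes $x(t)$ and $y(t)$ never vanish, and the following hold.

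(i) (Initial layer) For $0\le t\le t_0$,
\begin{gather}
|x|\sim|x_0|,\qquad|y|\sim n,\qquad\big||x|-|x_0|\big|+\big||y|-|y_0|\big|\les n^2,\label{layer1}\\
\rho\les|Z|+\delta(1+t)^{-3/2}.\label{layer2}
\end{gather}

(ii) For $t\ge t_0$,
\begin{gather}
\norm{\eta-ZW}_X\les n^{1/2}|Z|,\label{slave}\\
a=|x|^2\big(1+O(n^2)\big),\qquad b=|y|^2\big(1+O(n^2)\big),\label{ab}\\
\dot a=2\gamma\,ab^2\big(1+O(n^{1/2})\big),\qquad\dot b=-4\gamma\,ab^2\big(1+O(n^{1/2})\big).\label{ODE}
\end{gather}
\end{proposition}

\subsection{The initial layer}

By \eqref{datadec} and \eqref{DPhi}, $\psi_0=\Phi(x_0,y_0)+\xi_0+O(n^2|x_0|)$ in $Y$. Since $\Pi\xi_0=0$, it follows that
\begin{equation}\label{init}
|z(0)-(x_0,y_0)|+\norm{\eta(0)-\xi_0}_Y\les n^2|x_0| .
\end{equation}
In particular $\norm{\eta(0)}_Y\les\delta$. Let $\mu$ be the larger of $|x_0|$ and $\max_{[0,t_0]}|x|$, and put
\[
B(t)=n^2\mu+\norm{\xi_0}_Y(1+t)^{-3/2}.
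\]
On $[0,t_0]$ we have $|Z|\les n^2\mu$. So \eqref{Duh} and \eqref{decay} give
\[
\rho(t)\les B(t)+n^2\int_0^tk(s)\rho(t-s)\,ds .
\]
By \eqref{conv}, the finite number $M=\max_{[0,t_0]}\rho/B$ satisfies $M\les1+n^2M$. Hence $\rho\les B$ on $[0,t_0]$.

The field $v$ preserves $|x|$ and $|y|$. Thus \eqref{zeq} and \eqref{init} give, for $t\le t_0$,
\[
\big||x|-|x_0|\big|+\big||y|-|y_0|\big|\les n^2|x_0|+n^2\int_0^{t_0}B\les n\mu+n^2\norm{\xi_0}_Y .
\]
The right side is $O(n^2)$, and by \eqref{data} it is at most $(n+\e_2)\mu$. For small $n_0$ and $\e_2$ we conclude that $\mu\le\frac43|x_0|$, and then \eqref{layer1} follows. Consequently $|Z|\sim n^2\mu$ on $[0,t_0]$, and $\rho\les B$ becomes \eqref{layer2}. This proves (i).

\subsection{Estimates for the bound states}

We prove (ii) by continuity. Call $T\ge t_0$ {\it admissible} if
\begin{equation}\label{boot}
\norm{\eta(t)-Z(t)W}_X\le n^{1/4}|Z(t)|\qquad\text{for }t_0\le t<T .
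\end{equation}
The admissible times form a closed interval, which contains $t_0$ trivially.

\begin{lemma}\label{memory}
Let $T$ be admissible. Then $Z(T)\ne0$, \eqref{layer2} holds on $[0,T]$, and
\begin{equation}\label{mem1}
\delta\,T^{-3/2}\les n^{1/2}|Z(T)|,\qquad\int_0^T|Z|^2\,dt\les n^2 .
\end{equation}
Moreover, there is $S>0$ such that
\begin{equation}\label{mem2}
S^{-1}\les n|Z(T)|,\qquad|Z(T-s)|\les|Z(T)|\quad\text{for }0\le s\le\min\{S,T\}.
\end{equation}
\end{lemma}

\myproof
We have $\rho\les|Z|$ on $[t_0,T]$. At $t_0$ this follows from (i), since $\delta t_0^{-3/2}=n^{5/2}|x_0|\les|Z(t_0)|$. On the rest of the interval it follows from \eqref{boot} and continuity. In particular \eqref{layer2} holds on $[0,T]$.

Since $|Z|\les n^2\min\{|x|,|y|\}$, \eqref{absize} gives \eqref{ab} on $[t_0,T]$. Then \eqref{abdot} gives \eqref{ODE} on $[t_0,T)$, with $n^{1/4}$ in place of $n^{1/2}$. So $a$ is nondecreasing and $\dot b\ge-Cn^4b$. Both are positive at $t_0$, hence on $[t_0,T]$, and $Z(T)\neq0$. On $[t_0,T)$ we therefore have
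\begin{equation}\label{mono}
\dot a\ge\gamma|Z|^2,\qquad0\le\frac d{dt}\frac1b\le5\gamma a .
\end{equation}

The first inequality gives $\int_0^T|Z|^2\les n^6t_0+a(T)\les n^2$. The second gives $1/b(T)\les n^{-2}+n^2T$. Since $a(T)\ge a(t_0)\sim|x_0|^2$,
\[
|Z(T)|\sim a(T)^{1/2}b(T)\gtrsim\frac{|x_0|}{n^{-2}+n^2T}=\frac{\delta}{n^{-4}+T}.
\]
As $T\ge n^{-3}$, we have $(n^{-4}+T)T^{-3/2}\les n^{1/2}$. This proves \eqref{mem1}.

Define $S$ by $S^{-1}=10\gamma\,a(T)b(T)$, so that $S^{-1}\les n|Z(T)|$. Let $T-S\le t\le T$. If $t\ge t_0$, then \eqref{mono} gives $a(t)\le a(T)$ and
\[
\frac1{b(t)}\ge\frac1{b(T)}-5\gamma a(T)S=\frac1{2b(T)} .
\]
Hence $|Z(t)|\les|Z(T)|$. If $0\le t<t_0$, then $|Z(t)|\sim|Z(t_0)|$ by \eqref{layer1}, and the previous case applies to $t_0$.
\myendproof

\subsection{Estimate of the dispersive part}

\begin{lemma}\label{improve}
If $T$ is admissible, then $\norm{\eta(T)-Z(T)W}_X\les n^{1/2}|Z(T)|$.
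\end{lemma}

\myproof
Let $\tau=1/n$. Since $T\ge n^{-3}$ and $S\gtrsim n^{-4}$, we have $\tau\le\min\{S,T/2\}$. By \eqref{Duh} and the definition of $W$,
\[
\eta(T)-Z(T)W=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=e^{-iTH_0}\eta(0),\\
I_2&=-i\int_0^\tau e^{-isH_0}\Big\{\big[Z(T-s)-e^{i\Omega s}Z(T)\big]g+r(T-s)\Big\}ds,\\
I_3&=-i\int_\tau^Te^{-isH_0}\big\{Z(T-s)g+r(T-s)\big\}ds,\\
I_4&=iZ(T)\int_\tau^\infty e^{-is(H_0-\Omega)}g\,ds .
\end{align*}
We estimate each term by \eqref{decay} and Lemma \ref{memory}. First,
\[
\norm{I_1}_X+\norm{I_4}_X\les\delta T^{-3/2}+\tau^{-1/2}|Z(T)|\les n^{1/2}|Z(T)| .
\]

For $s\le\tau$ we have $\rho(T-s)\les|Z(T-s)|+\delta T^{-3/2}\les|Z(T)|$. Integrating the equation for $Z$ in \eqref{zeq}, we get
\[
\big|Z(T-s)-e^{i\Omega s}Z(T)\big|\les n^2\tau|Z(T)|=n|Z(T)| .
\]
Since $k$ is integrable, $\norm{I_2}_X\les n|Z(T)|$.

Finally, by \eqref{layer2} and \eqref{conv},
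\[
\norm{I_3}_X\les\int_\tau^Tk(s)\rho(T-s)\,ds\les\delta T^{-3/2}+\int_\tau^Ts^{-3/2}|Z(T-s)|\,ds .
\]
The part of the last integral with $s\le S$ is $O(\tau^{-1/2}|Z(T)|)$ by \eqref{mem2}. By the Schwarz inequality, the part with $s>S$ is at most
\[
\Big(\int_S^\infty s^{-3}ds\Big)^{1/2}\Big(\int_0^T|Z|^2dt\Big)^{1/2}\les\frac nS\les n^2|Z(T)| .
\]
Thus $\norm{I_3}_X\les n^{1/2}|Z(T)|$.
\myendproof

\noindent{\bf Proof of Proposition \ref{prop} (ii).}\quad
Let $T$ be admissible. Since $Z(T)\ne0$ and $n$ is small, Lemma \ref{improve} shows that the inequality in \eqref{boot} is strict at $t=T$. By continuity, slightly larger times are admissible. So every $T\ge t_0$ is admissible, $Z$ never vanishes, and \eqref{slave} holds. Inserting \eqref{slave} in Lemma \ref{balance} gives \eqref{ab} and \eqref{ODE}.
\myendproof

\section{Stabilization}

We now deduce Theorem \ref{main} from Proposition \ref{prop}. Note that $n_1\sim n$.

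\medskip
\noindent{\bf Step 1.} {\it Decay of the excited state.} We claim that for all $t\ge0$
\begin{equation}\label{ydecay}
n(1+n^4t)^{-1/2}\les|y(t)|\les n(1+n^4t/\ell)^{-1/2}.
\end{equation}
For $t\le t_0$ this is contained in \eqref{layer1}, so let $t\ge t_0$. The lower bound follows by integrating the second inequality in \eqref{mono}.

By \eqref{ODE}, $b$ decreases and $|\dot a+\frac12\dot b|\les-n^{1/2}\dot b$. By \eqref{layer1} and \eqref{ab}, $a+\frac12b=n_1^2+O(n^3)$ at time $t_0$. Hence
\begin{equation}\label{mass}
a+\tfrac12b=n_1^2+O(n^{5/2})\qquad(t\ge t_0).
\end{equation}
Using \eqref{ODE} again, and then \eqref{mass},
\[
\frac d{dt}\Big(\log a+\frac{n^2}b\Big)\ge\gamma b^2+3\gamma n^2a\gtrsim n^4 .
\]
We integrate from $t_0$. Since $a(t)/a(t_0)\les n^2/|x_0|^2$ and $n^4t_0\le1$, we get $n^4t\les\ell+n^2/b$. As $\ell\gtrsim1$ and $b\les n^2$, this gives $1+n^4t/\ell\les n^2/b$, which is the upper bound.

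In particular $b\to0$. Since $0\le\dot a\le-\dot b$, the function $a$ increases to a limit $a_\infty$, and
\begin{equation}\label{ainf}
0\le a_\infty-a\le b,\qquad a_\infty=n_1^2+O(n^{5/2}).
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it The limiting ground state.} To control the phase we need to know that $|x|$ converges at the rate $|y|^2$. Let $G(z)=-2J_1[\Phi(z)]/e_{01}$. We first show that $G$ has no term linear in $y$.

By \eqref{R}, $D\Phi\,v=-i\nabla\HH(\Phi)+iR$. So \eqref{cons} gives
\[
DG(z)v(z)=-\frac2{e_{01}}\ip{\nabla J_1(\Phi),iR}=O(|y|^2).
\]
Gauge invariance gives $DG(z)(iz)=0$, and $v+i\omega_0z=(0,-i(\omega_1-\omega_0)y)$. Since $\omega_1-\omega_0\sim1$, it follows that $D_yG(x,y)(iy)=O(|y|^2)$. Replacing $y$ by $sy$, dividing by $s$ and letting $s\to0$, we find $D_yG(x,0)=0$. Therefore
\[
G(x,y)=G(x,0)+O(|y|^2).
\]

Now $G(x,0)=G_0(|x|^2)$, where $G_0$ is smooth and $G_0(p)=p+O(p^2)$. For $t\ge t_0$ we have $\norm\eta_X\les|Z|\les|y|^2$, and so
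\[
a=G_0(|x|^2)+O(|y|^2).
\]
Define the small number $x_\infty>0$ by $G_0(x_\infty^2)=a_\infty$. By \eqref{ainf},
\begin{equation}\label{xinf}
\big||x(t)|^2-x_\infty^2\big|\les|y(t)|^2\quad(t\ge t_0),\qquad x_\infty=n_1+O(n^{3/2}).
\end{equation}
We take $E_\infty=\omega_0(x_\infty^2,0)$. Then $Q_{E_\infty}=Q_0(x_\infty)=x_\infty\phi_0+O(n^3)$ in $Y$, which proves the first part of \eqref{limit}.

\medskip
\noindent{\bf Step 3.} {\it The phase.} Since $x$ never vanishes, we can write $x=|x|e^{i\Theta}$ with $\Theta\in C^1$. For $t\ge t_0$ we have $\rho\les|x||y|^2$. So \eqref{zeq} and \eqref{xinf} give
\[
\dot\Theta=-\omega_0(|x|^2,|y|^2)+O(n^2\rho/|x|)=-E_\infty+O(|y|^2).
\]
By \eqref{ydecay}, $|y|^2\les\ell/(n^2t)$. Integration gives the second part of \eqref{limit}.

\medskip
\noindent{\bf Step 4.} {\it The distance to the limit.} Let $z_*(t)=(x_\infty e^{i\Theta(t)},0)$, so that $Q_{E_\infty}e^{i\Theta}=\Phi(z_*)$. Denote by $d(t)$ the norm in \eqref{rate}. The map $\Pi\Phi$ has a Lipschitz inverse, and $\Pi$ is bounded on $L^2\loc$. Hence for all $t\ge0$
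\[
|y|\le|z-z_*|\les\big|\Pi\big(\psi-\Phi(z_*)\big)\big|\les d .
\]
Conversely, for $t\le t_0$ we have $d\les n\sim|y|$. For $t\ge t_0$, \eqref{xinf} gives
\[
d\les|z-z_*|+\norm\eta_X\les|y|^2/n+|y|+|Z|\les|y| .
\]
Thus $d(t)\sim|y(t)|$ for all $t\ge0$, and \eqref{rate} follows from \eqref{ydecay}. The proof of Theorem \ref{main} is complete.
\myendproof

\end{document}
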